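\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}
\title{On the friction between the condensate and the normal fluid in the non radial Boltzmann--Nordheim equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract}: The homogeneous Boltzmann--Nordheim equation for hard spheres is considered near an equilibrium with a condensate, without any symmetry assumption. For perturbations of size $\eps$ in the sense of relative entropy, it is proved that the condensate is dragged by the normal fluid. Up to an error $o(\eps)$, uniform in time, their relative velocity decays like $\exp(-\gamma t/\log(1/\eps))$ with an explicit constant $\gamma$. This friction is absent from the linearized equations. The estimate is uniform with respect to a truncation of the collision rate, and so it is not limited by blow up.

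\section{Introduction}

The density $n(t,p)$ of particles with momentum $p\in\RR^3$ in a uniform dilute gas of bosons with hard sphere interaction satisfies
\begin{align}
&\frac{\partial n}{\partial t}(t,p_1)=\iiint (A-B)\,\delta(p_1+p_2-p_3-p_4)\nonumber\\
&\hskip 4cm\times\delta(|p_1|^2+|p_2|^2-|p_3|^2-|p_4|^2)\,dp_2dp_3dp_4,\label{BN}\\
&A=n_3n_4(1+n_1)(1+n_2),\qquad B=n_1n_2(1+n_3)(1+n_4),
\end{align}
where $n_i=n(t,p_i)$ for $i=1,\dots,4$. Mass, momentum and energy are formally conserved. Below the critical temperature, in units where the temperature is one, the equilibria are
\begin{equation}
n_0(p-u)+n_c\,\delta(p-u),\qquad n_0(p)=\big(e^{|p|^2}-1\big)^{-1},\quad n_c>0,\ u\in\RR^3.
\end{equation}
We fix $n_c>0$ and denote $N_0=\int n_0\,dp=\pi^{3/2}\zeta(3/2)$ and $N=N_0+n_c$.

At equilibrium the normal fluid and the condensate have the same velocity. Our purpose is to determine what happens when their velocities are different.

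\subsection{The condensate at rest and the linearized system.}
If $n+n_c(t)\delta(p)$ is inserted in (\ref{BN}), the terms that contain $n_c(t)$ give the three waves system of \cite{Eck,KD}. Its linearization around $n_0$ was studied in \cite{EPV}. The radial linearized problem was solved by Escobedo in \cite{E1}, as a step towards solutions of the nonlinear system that behave like $|p|^{-2}$ at the origin (see also \cite{BL}).

Without radial symmetry the linearized equations, with or without the four waves term, have the stationary solutions
\begin{equation}
(u\cdot p)\,n_0(1+n_0),\qquad u\in\RR^3,\label{drift}
\end{equation}
because $u\cdot p$ is a collision invariant. The linear theory then predicts that the normal fluid may flow forever through a condensate at rest. But (\ref{drift}) is larger than $n_0$ for $|p|\ll|u|$, and the linearization fails there, however small $u$ may be. We show that this small region changes the behavior of the whole gas.

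\subsection{A truncated equation.}
Bounded solutions of (\ref{BN}) may blow up in finite time (cf. \cite{EV}), and for non radial measures the collision integral is not defined in general. We then multiply the integrand of (\ref{BN}) by
\begin{equation}
b=\1_{\max_i|p_i|\le K}\ \frac{\prod_{i}\theta(n_i)}{\min_i\theta(n_i)},\qquad \theta(z)=\min(1,K/z),\label{trunc}
\end{equation}
and call the resulting equation $(\ref{BN})_K$. A collision with momenta below $K$ is modified only if at least two of its four occupation numbers exceed $K$. For $K=\infty$ we have $b=1$.

Let $\Omega(z)=\log(1+1/z)$, write $\Omega$ for $\Omega(n)$, and $\Delta\Omega=\Omega_1+\Omega_2-\Omega_3-\Omega_4$. Then $\log(A/B)=\Delta\Omega$ and $A-B=m\,\Delta\Omega$, where $m$ lies between $A$ and $B$. Let $d\Gamma$ be the measure $dp_1\cdots dp_4$ multiplied by the two Dirac factors in (\ref{BN}). The relative entropy and its dissipation are
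\begin{align}
&H(n|\bar n)=\int_{\RR^3}\int_{\bar n(p)}^{n(p)}\big(\Omega(\bar n(p))-\Omega(z)\big)dz\,dp,\qquad H(n)=H(n|n_0),\\
&D=\frac14\int b\,\mathsf d\,d\Gamma,\qquad \mathsf d=m\,(\Delta\Omega)^2.
\end{align}
By a \emph{solution} on $[0,T)$ we mean a positive function that satisfies $(\ref{BN})_K$ in integral form, is such that $\int b|A-B|d\Gamma\in L^1_{loc}([0,T))$, conserves mass and momentum, and satisfies
\begin{equation}
H(n(t))+\int_0^tD(t')dt'\le H(n(0)).\label{Hth}
\end{equation}
If $K<\infty$, every bounded, continuous and positive initial datum with finite mass and finite $H$ gives a global solution (Proposition \ref{exist}).

\subsection{Further motivation.}
The kinetic theory of condensation has been developed mostly for radial solutions, where the condensate cannot move. Global measure solutions and their long time behavior are studied in \cite{Lu1,Lu2,CL}, and condensation in finite time in \cite{EV,LL}. The exchange of mass with the condensate is described in \cite{S}. For the three waves system, radial weak solutions are obtained in \cite{CE} and local classical solutions in \cite{E2,E3}.

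For non radial data, bounded solutions are known locally in time (cf. \cite{BE}) and globally for a class of data that do not condense (cf. \cite{LiLu}). The stability result in \cite{EM}, for the wave kinetic equation, concerns non singular equilibria. A two fluid model is formally derived from a kinetic system in \cite{Al}. We do not know of any earlier result on the exchange of momentum between the two components in (\ref{BN}).

\subsection{Basic arguments and main results.}
Given $\eps>0$, denote $L=\log(1/\eps)$. Fix any continuous radial function $\eta$ with values in $[0,1]$, equal to $0$ for $|p|\le\eps^{2/3}$ and to $1$ for $|p|\ge\eps^{1/3}$. We consider densities such that
\begin{equation}
\int n\,dp=N,\qquad\int p\,n\,dp=0,\qquad H(n)\le\eps^2.\label{hyp}
\end{equation}
The masses of $\eta n$ and $(1-\eta)n$ are then $N_0+o(1)$ and $n_c+o(1)$, by (\ref{ent3}) below. The velocities of the normal fluid and of the condensate are defined by
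\begin{equation}
u_n=\frac{J}{N_0},\qquad u_c=-\frac{J}{n_c},\qquad J=\int p\,\eta\,n\,dp.
\end{equation}

\begin{theo}\label{main}
There exist $\eps_0>0$ and $C>0$, depending only on $n_c$, with the following property. Suppose that $0<\eps<\eps_0$, $\eps^{-3}\le K\le\infty$, and that $n$ is a solution of $(\ref{BN})_K$ on $[0,T)$, $T\le\infty$, whose initial datum satisfies (\ref{hyp}). Then, for all $t\in[0,T)$,
\begin{align}
&\big|J(t)-e^{-\gamma t/L}J(0)\big|\le C\eps\,\frac{(\log L)^2}{\sqrt L},\label{law}\\
&\gamma=\kappa\,\frac{N}{N_0},\qquad \kappa=\frac{4\pi^2\zeta(3)}{3}.
\end{align}
\end{theo}

In other words, up to $o(\eps)$, the two velocities are given by the solution of
\begin{equation}
\frac{du_c}{dt}=\frac{\kappa}{L}(u_n-u_c),\qquad N_0\frac{du_n}{dt}=-\frac{\kappa\, n_c}{L}(u_n-u_c).\label{two}
\end{equation}
The whole density may also be described. Let $n_*(t,p)$ be equal to $n_0(p-u_c(t))$ for $|p|\le\sqrt\eps$ and to $n_0(p-u_n(t))$ for $|p|>\sqrt\eps$.

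\begin{cor}\label{prof}
Let $n$ be as in Theorem \ref{main}. Then, as $\eps\to0$, uniformly in $t$, $K$ and $n$,
\begin{equation}
H(n(t)|n_*(t))\le H(n(0)|n_*(0))+o(\eps^2).\label{mod}
\end{equation}
If moreover $H(n(0)|n_*(0))=o(\eps^2)$, then
\begin{align}
&H(n(t))=e^{-2\gamma t/L}H(n(0))+o(\eps^2),\label{Hlaw}\\
&\int_{|p|\le\eps^{3/4}}|p-u_c(t)|^2n(t,p)\,dp=o(\eps^2).\label{width}
\end{align}
\end{cor}

\begin{cor}\label{limit}
Let $n^K$ be global solutions as in Theorem \ref{main}, with $\eps$ fixed, $K\to\infty$, and $n^K(0)$ converging weakly to a measure $F_{in}$. Then a subsequence of $n^K$ converges, weakly in $(t,p)$, to a family of measures $F(t)$ with mass $N$ and zero momentum. Every such limit satisfies (\ref{law}) for almost every $t$, with $J(0)=\int p\,\eta\,dF_{in}$.
\end{cor}

The logarithm has the following origin. At a distance $|k|$ from the condensate, $\Omega$ is close to $|k|^2-2k\cdot v$, with a drift $v$ that depends slowly on $|k|$. The dissipation is then a Dirichlet form for $v$ in the variable $\log|k|$. We have $v\approx u_n-u_c$ for $|k|\sim1$, while $\Omega\ge0$ forces $|v|\lesssim|k|$. The drift must then fall to zero over an interval of length about $L$, and a momentum flux of order $|u_n-u_c|/L$ reaches the condensate.

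The difficulty is that the cubic terms in (\ref{BN}) are not controlled by mass and entropy, and concentration on small sets is not excluded anywhere. We replace $J$ by an entropy with a weight of the form $e\cdot p/|p|^2$. Its flux is bounded by means of $D$ and of an expression that is only \emph{quadratic} in $n$ (Section 3). That expression is estimated with the properties of $n$ obtained in Section 2, and the main term is computed in Section 4.

To use relative entropy and dissipation in place of pointwise bounds is an idea from hydrodynamic limits (cf. \cite{BGL,GSR}). The logarithmic time scale and the argument for Corollary \ref{prof} are similar to those for Ginzburg--Landau vortices in \cite{SS}.

\subsection{Some remarks.}
\subsubsection{On the initial data.}
No regularity or pointwise bound enters (\ref{law}). The hypotheses of (\ref{Hlaw}) hold for example for $n_0(p-u_n)+n_c\delta(p-u_c)$, convolved with a narrow enough Gaussian, when $N_0u_n+n_cu_c=0$ and $N_0|u_n|^2+n_c|u_c|^2=\eps^2/2$ (use (\ref{split}) and the fact that convolution increases the entropy). By (\ref{width}) the condensate then travels a distance much larger than its width.

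\subsubsection{On the linear approximation.}
The conservation of $J$ predicted by the linearized equations is correct for $t\ll L$ and fails for $t\sim L$. No counterflow of order $\eps$ persists, in agreement with Landau's criterion, since the critical velocity vanishes for a quadratic dispersion law. On the other hand, by (\ref{Hlaw}), there is no estimate $H(n(t))\le\vartheta(t)H(n(0))$ with $\vartheta(t)\to0$ that is uniform in the data and in $K$.

\subsubsection{On what is not proved.}
We do not prove that the limits in Corollary \ref{limit} are unique, or that they solve (\ref{BN}) in the sense of distributions. Also, (\ref{law}) does not determine $J$ once it is smaller than the error term. The rate $\exp(-\sqrt{2\gamma t})$ as $t\to\infty$, suggested by (\ref{two}), remains a conjecture.

\subsection{Notation.}
We write $X\lesssim Y$ if $X\le CY$ and $X\preceq Y$ if $X\le CL^CY$. The positive constants $C,c$ depend only on $n_c$, and $\eps$ is always small. Let
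\begin{equation}
\Lambda=\exp\big((\log L)^2\big),\qquad \ell=2\log\Lambda,\qquad R_0=\eps\Lambda^6,
\end{equation}
so that $L^C\ll\Lambda^c$ and $\Lambda^C\ll\eps^{-c}$. We denote $B_R=\{|k|\le R\}$ and $S_R=\{R\le|k|\le2R\}$, and by $\|\psi\|_R^2$ the average of $\psi^2$ on $S_R$.

The measure $d\Gamma$ is carried by the rectangles with diagonals $\{p_1,p_2\}$ and $\{p_3,p_4\}$. When two vertices $p,p'$ are fixed, each of the other two runs over a plane (if $\{p,p'\}$ is an edge) or a sphere (if it is a diagonal), with the measure $dS/(2|p-p'|)$. These surfaces have area $\lesssim R^2$ in any ball of radius $R$. With $p_1=q$, $p_3=q+k$, $p_4=q+k'$, $p_2=q+k+k'$,
\begin{equation}
d\Gamma=dq\,d\tau,\qquad d\tau=\delta(2k\cdot k')\,dk\,dk'=\pi^2dx\,dx'\,d\mathbb P,\label{tau}
\end{equation}
where $x=|k|^2$, $x'=|k'|^2$, and $\mathbb P$ is the uniform probability on orthonormal pairs, with expectation $\mathbb E$. We call $k,k',k+k'$ a triad, and denote
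$$[\psi]=\psi(k+k')-\psi(k)-\psi(k').$$
Finally, by (\ref{trunc}), for all vertices $j\ne l$, when all the momenta are in $B_K$,
\begin{equation}
\prod_{i\ne j}\theta(n_i)\le b\le\theta\big(\min(n_j,n_l)\big).\label{bb}
\end{equation}

\section{The density $n$ near the condensate.}
In Sections 2--4 the time is fixed, $n>0$ satisfies (\ref{hyp}), and $D<\infty$. Define
$$
\sigma=(\eps^2+D)^{1/2},\qquad\rho=\sigma\Lambda^3,\qquad D_q=\frac1{n(q)}\int b\,\mathsf d\,d\tau,
$$
so that $\int n(q)D_q\,dq=4D$. The role of the condensate is played by the set
$$
\cC=\big\{q:\ |q|\le\sigma\Lambda,\ \ n(q)\ge\Lambda\sigma^{-2},\ \ D_q\le\sigma^2\Lambda\big\}.
$$
For $q\in\cC$ let
\begin{align*}
&s_q=(D_q+\sigma^2/\Lambda)^{1/2},\qquad y_q=s_q+\sigma+|q|\lesssim\sigma\Lambda,\\
&\psi_q(k)=\min\big(\Omega(n(q+k)),C_*|k|^2\big)-|k|^2 .
\end{align*}
A point $p$ is called \emph{regular} if $\rho\le|p|\le\sqrt\ell$ and $\big|\Omega-|p|^2\big|\le|p|^2/\Lambda$. Let $E$ be the union of the set of non regular points of $B_{\sqrt\ell}$ and of $\{|p|^2>\ell,\ n>1/\Lambda\}$. Let also
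$$
\nu=\min(n_0,\rho^{-2}),\qquad w=n\1_{n>C_1\nu}.
$$
The constants $C_*,C_1>4$ are chosen below. The purpose of this Section is to prove the following.

\begin{prop}\label{P2}
Suppose that $\sigma\le\Lambda^{-5}$.

\noindent(i) We have
\begin{align*}
&\int_\cC n=n_c+O(\Lambda^{-1}),\qquad\int_{\RR^3\setminus\cC}(1+|p|)w\lesssim\Lambda^{-1},\\
&\int\big(|p|^2w+\min(w,1)\big)\preceq\rho^2.
\end{align*}
If $\sigma\le\eps\Lambda$, then also $\int_\cC|q|^2n\lesssim\sigma^2$ and $\int_\cC q\,n=-J+O(\sigma\Lambda^{-1/2})$.

\noindent(ii) For almost every $q\in\cC$ and all $R\in[s_q,1]$,
$$\|\psi_q\|_R\lesssim s_qR\log(2R/s_q)+y_qR^2.$$

\noindent(iii) $|E\cap(B_R\setminus B_\rho)|\preceq\Lambda^{-2}\rho^2R$ for $R\le1$, and $|E\setminus B_1|\lesssim\rho^2$.

\noindent(iv) $\displaystyle\iint w(p)w(q)\,\theta\big(\min(n(p),n(q))\big)|p-q|\,dp\,dq\preceq\rho^2$.
\end{prop}

The proof uses three Lemmas. Let $h$ be the integrand of $H(n)$, so that $\int h\,dp\le\eps^2$.

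\begin{lem}\label{Lent}
For all $p\ne0$,
\begin{align}
&(\sqrt n-\sqrt{n_0})^2\lesssim(1+n_0)h,\label{ent1}\\
&|p|^2|n-n_0|\lesssim h+e^{-|p|^2/8}\sqrt h.\label{ent2}
\end{align}
\end{lem}
\begin{proof}
We have $h=\int_{n_0}^n\frac{n-z}{z(1+z)}dz$. If $n\le4n_0$, use $1+z\le1+4n_0$ and $\int_{n_0}^n\frac{n-z}{z}dz\ge(\sqrt n-\sqrt{n_0})^2$. If $n>4n_0$, the integral over $(n_0,2n_0)$ gives $h\gtrsim n/(1+n_0)$. This proves (\ref{ent1}), from which (\ref{ent2}) follows if $|p|\lesssim1$ or $n\le e^{-|p|^2/3}$. In the remaining case $\Omega(z)\le|p|^2/2$ on $(n/2,n)$, and $h\ge n|p|^2/4$.
\end{proof}

By the Cauchy--Schwarz inequality it follows, for $0<r<r'\le\infty$,
\begin{equation}
\begin{aligned}
&\int_{|p|>r}|n-n_0|\lesssim\frac{\eps^2}{r^2}+\frac{\eps}{\sqrt r},\\
&\int_{r<|p|<r'}|p|\,|n-n_0|\lesssim\frac{\eps^2}r+\eps\min(1,r')^{1/2}.
\end{aligned}\label{ent3}
\end{equation}
In the two next Lemmas $q$ is almost any point of $B_1$ and
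$$g(k)=\min\big(n(q+k),n(q),K\big).$$

\begin{lem}\label{Lin}
There exists $C_0$ such that, for all $R\le1$,
$$
\int_{S_R}\int_{S_{R/64}}\big(g(k'')-C_0(1+g(k))\big)_+dk\,dk''\lesssim R^2D_q.
$$
\end{lem}
\begin{proof}
We claim first that
\begin{equation}
n(q)\big(g(k+k')-6g(k)-1\big)_+\le4b\,\mathsf d.\label{one}
\end{equation}
If the left hand side is positive, then $n_1,n_2\ge1$ and $n_3\le\min(n_1,n_2,K)/6$. Therefore
\begin{align*}
&B-A=n_1n_2(1+n_3+n_4)-n_3n_4(1+n_1+n_2)\ge\tfrac12n_1n_2(1+n_3+n_4),\\
&\log\frac BA\ge\frac{B-A}B\ge\frac1{2(1+n_3)}.
\end{align*}
Since $b\ge\theta(n_2)\theta(n_4)$, $n_2\theta(n_2)\ge g(k+k')$ and $\theta(n_4)(1+n_3+n_4)\ge1+n_3$, (\ref{one}) follows.

Consider now the triples $(k_0,k_1,k_2)$ with $k_2\in S_R$ and $k_0\in S_{R/8}$, with the measure
$$\delta\big(2k_1\cdot(k_2-k_1)\big)\,\delta\big(2k_0\cdot(k_1-k_0)\big)\,dk_0dk_1dk_2.$$
On its support $|k_0|\le|k_1|\le|k_2|$, so the integral in $k_0$ alone, or in $k_2$ alone, is $\lesssim R$. By (\ref{one}), used twice, the integral of $(g(k_2)-36g(k_0)-7)_+$ is $\lesssim RD_q$.

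The integral in $k_1$ is over the intersection of a sphere and a plane. It equals $\pi/(4|k_0|)$ when $|k_0|<|k_2|\cos^2(\alpha/2)$, where $\alpha$ is the angle between $k_0$ and $k_2$. This is the case if $\alpha<2\pi/3$, and so
$$
\iint_{S_R\times S_{R/8},\ \alpha<2\pi/3}\big(g(k_2)-36g(k_0)-7\big)_+dk_2\,dk_0\lesssim R^2D_q.
$$
Given two vectors, at least half of $S_{R/8}$ makes an angle less than $2\pi/3$ with both. The Lemma follows from the last estimate at the scales $R$ and $R/8$.
\end{proof}

\begin{lem}\label{Lout}
Let $Z(R)=R\int_{S_R}g$. There exist constants $\Theta>1$ and $M$ such that
$$Z(R)\le\max\big(M(D_q+R^4),\,Z(\Theta R)\big),\qquad\forall R\le1/\Theta.$$
\end{lem}
\begin{proof}
Suppose that $g(k),g(k')\ge\lambda\ge10$ and $g(k+k')<\lambda/3$. Then $\Omega_2\ge5/(2\lambda)$ and $\Omega_3+\Omega_4\le2/\lambda$, so that $\Delta\Omega\ge\Omega_2/5$. Since $(1+n_2)(1-e^{-\Omega_2})=1$, we have $A-B\gtrsim n_1n_3n_4$, and by (\ref{bb}),
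\begin{equation}
b\,\mathsf d\gtrsim n(q)\lambda.\label{out}
\end{equation}
Suppose now that $g\ge\lambda$ on $S_r$, except on a set $X$. By (\ref{out}), the triads with $k,k'\in S_r$ and $g(k+k')<\lambda/3$ have $d\tau$-measure $\lesssim r|X|+D_q/\lambda$. The image by $k+k'$ of $d\tau$ restricted to $S_r\times S_r$ has a density $rf(|k+k'|/r)$, with $f>0$ on $(\sqrt2,2\sqrt2)$. Then $g\ge\lambda/3$ on $S_{\sqrt2r}$, except on a fraction that tends to zero with $|X|/r^3+D_q/(\lambda r^4)$.

Let $\bar g$ be the average of $g$ on $S_R$ and assume $Z(R)\ge M(D_q+R^4)$, so that $\bar g\gtrsim M$. By Lemma \ref{Lin}, $g\ge\bar g/(4C_0)$ on $S_{R/64}$, except on a fraction $O(1/M)$. We repeat the previous step $2j$ times. If $M$ is large, depending on $j$, then $g\ge9^{-j}\bar g/(4C_0)$ on half of $S_{2^{j-6}R}$. Hence $Z(2^{j-6}R)\ge c(16/9)^jZ(R)$, with $c$ independent of $j$. It is enough to choose $j$ large and $\Theta=2^{j-6}$.
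\end{proof}

\begin{proof}[\upshape\bfseries Proof of Proposition \ref{P2}]
{\it Proof of (i).} By (\ref{ent3}), $\int_{|p|>\sigma\Lambda}(1+|p|)|n-n_0|\lesssim\Lambda^{-1}$, and so the mass of $B_{\sigma\Lambda}$ is $n_c+O(\Lambda^{-1})$. The mass of $B_{\sigma\Lambda}\setminus\cC$ is $\lesssim\sigma\Lambda^4+D/(\sigma^2\Lambda)\lesssim\Lambda^{-1}$. Since $\int_{B_\rho}n_0\lesssim\rho$, and $w\le2|n-n_0|$ outside $B_\rho$, the two first estimates follow.

Outside $B_\rho$, (\ref{ent1}) gives $\min(w,1)\lesssim w/(1+n_0)\lesssim h$. We use this for $|p|^2\le16L$, and (\ref{ent2}) for larger $p$, to obtain the third estimate.

If $\sigma\le\eps\Lambda$, (\ref{ent2}) gives $\int_{B_{\sigma\Lambda}}|p|^2n\lesssim\sigma^2$. Then $\int_{B_{\sigma\Lambda}\setminus\cC}|p|n\lesssim\sigma\Lambda^{-1/2}$. The last estimate follows from $-J=\int p(1-\eta)n$ and from (\ref{ent3}) with $r=\sigma\Lambda$, $r'=\eps^{1/3}$.

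\smallskip
{\it Proof of (ii).} We omit the index $q$ in $s$, $y$ and $\psi$. Notice that $n(q),K\ge s^{-2}$. We call $k$ a hole if $\Omega(n(q+k))>C_*|k|^2$, and say that $R$ is admissible if the average of $\psi/|k|^2$ on $S_R$ is at most one.

Let $R\in[s,r_0]$ be admissible, with $r_0$ a small constant. Since $\psi+|k|^2\ge0$, Markov's inequality gives $\Omega\le4|k|^2$, and then $g\ge1/(32R^2)$, on half of $S_R$. On the holes of $S_{R/64}$ we have $g\le64^2/(C_*R^2)$. We fix $C_*$ large and $r_0$ small, so that $C_0(1+g)\le1/(64R^2)$ there. By Lemma \ref{Lin},
\begin{equation}
\big|\{\hbox{holes}\}\cap S_{R/64}\big|\lesssim RD_q.\label{holes}
\end{equation}
Suppose next that $s\le R\le r_0/128$ and that $64R$ and $128R$ are admissible. Consider the triads with $R^2\le|k|^2,|k'|^2\le5R^2$. By (\ref{holes}), those that contain a hole have measure $\lesssim R^2D_q$, and $|[\psi]|\lesssim R^2$ on them. On the others $[\psi]=\Delta\Omega-\Omega_1$, with $\Omega_1\le s^2$, and $bm\gtrsim n(q)R^{-6}$, by (\ref{bb}) and $m\ge n_1n_2n_3n_4$. Therefore
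$$\int[\psi]^2d\tau\lesssim R^6D_q+R^4s^4\lesssim R^6s^2.$$
By Lemma \ref{Lrig} in the Appendix and scaling, there exist $c_R\in\RR$ and $v_R\in\RR^3$ such that
\begin{equation}
\big\|\psi-c_R|k|^2-v_R\cdot k\big\|_R\lesssim sR.\label{loc}
\end{equation}
If (\ref{loc}) holds at $R$ and at $\sqrt2R$, then, since the two shells overlap,
\begin{equation}
|c_R-c_{\sqrt2R}|\lesssim s/R,\qquad|v_R-v_{\sqrt2R}|\lesssim s.\label{step}
\end{equation}

We now argue by induction on the radii $R=2^{-j/2}r_0$. For $r_0/256\le R\le1$, (\ref{ent1}) gives $|\psi|\lesssim\sqrt h+|q|$ on $S_R$. Then $\|\psi\|_R\lesssim y$ and $R$ is admissible. As long as the larger radii are admissible, (\ref{loc}) holds and (\ref{step}) gives $|c_R|\lesssim y+s/R$. The average of $\psi/|k|^2$ on $S_R$ is $c_R+O(s/R)$, whatever $v_R$ may be. The induction then continues down to a radius $R\sim C_2s$, with $C_2$ a large constant.

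At that radius $|\psi|\lesssim s^2$, and so $|v_R|\lesssim s$. Going back towards the larger radii, (\ref{step}) gives $|v_R|\lesssim s\log(2R/s)$. This proves (ii), which is trivial for $R\lesssim s$.

\smallskip
{\it Proof of (iii).} By (i) we may choose $q\in\cC$ as in (ii). If $\rho\le|q+k|\le1$ and $|\psi_q(k)|\le|k|^2/(2\Lambda)$, then $q+k$ is regular, because $|q|\le\rho\Lambda^{-2}$. Since $\|\psi_q\|_R\preceq\sigma\Lambda R$, the remaining points of $S_R$ have measure $\preceq\sigma^2\Lambda^4R$. On $E\setminus B_1$, (\ref{ent1}) and $e^{-\ell}=\Lambda^{-2}$ give $h\gtrsim\Lambda^{-4}$.

\smallskip
{\it Proof of (iv).} By (i), we may suppose that $p$ and $q$ belong to a ball of small fixed radius. By symmetry we may suppose $n(p)\le n(q)$. The integrand is then $w(q)g(k)|k|\1_{w(p)>0}$, with $k=p-q$.

Let $R_q=128(|q|+\rho)$. If $R_q\le R\le1$, then $|p'|\ge R/128$ for all $p'\in q+S_{R/64}$, and by (iii) at least half of these points are regular. Lemma \ref{Lin} gives, for some numerical constant $C_3$,
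\begin{equation}
R\int_{S_R}(g-C_3R^{-2})_+\lesssim D_q.\label{peak}
\end{equation}
Since $\nu\gtrsim R^{-2}$ on $q+S_R$, we may fix $C_1$ so that $g\ge2C_3R^{-2}$ wherever the integrand is not zero. Each of these shells then contributes $\lesssim w(q)D_q$.

By (\ref{peak}) we also have $Z(R)\lesssim D_q+R_q^2$ for $R_q\le R\le\Theta R_q$. By Lemma \ref{Lout} the same holds for all $R\le R_q$. There are $O(L)$ dyadic shells with $R\ge\eps^2$, and the region $|k|\le\eps^2$ contributes at most $N^2\eps^2$. The integral is then
$$\lesssim\eps^2+L\int w(q)\big(D_q+|q|^2+\rho^2\big)dq\preceq\rho^2.\qedhere$$
\end{proof}

\section{The weighted entropy $P$.}
Fix a unit vector $e$. Let $x_0=R_0^2$, $L_0=\log(1/x_0)=2L+O((\log L)^2)$, and
\begin{align}
&\chi(x)=\frac{\log\min(x,1)-\log\min(x,x_0)}{L_0},\\
&\varphi(p)=\chi(|p|^2)\,e\cdot p,\qquad a(p)=\frac{\varphi(p)}{|p|^2}.
\end{align}
Then $|\nabla\varphi|\lesssim1$, $|a|\lesssim(|p|+R_0)^{-1}$ and $|\nabla a|\lesssim(|p|+R_0)^{-2}$. With $\hat\Omega=\min(\Omega,2\ell)$, define
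\begin{equation}
P=\int a(p)\int_{n_0(p)}^{n(p)}\hat\Omega(z)\,dz\,dp,\qquad\cF=\frac14\int b\,(A-B)\,\Delta\Psi\,d\Gamma,
\end{equation}
where $\Psi=a\,\hat\Omega(n)$. Since $\Psi$ is bounded, $dP/dt=\cF$ along any solution. Since $|\hat\Omega(z)-\hat\Omega(n_0)|\le|\Omega(z)-\Omega(n_0)|$,
$$P=\int a\min(|p|^2,2\ell)(n-n_0)\,dp+O(\eps^2/R_0).$$
The difference $a\min(|p|^2,2\ell)-\eta\,e\cdot p$ vanishes on $B_{R_0}$ and is bounded by $C|p|\big(L^{-1}\log_+(1/|p|)+\1_{|p|^2>2\ell}\big)$. By (\ref{ent2}) and (\ref{ent3}),
\begin{equation}
P=e\cdot J+O(\eps/L),\qquad|J|\lesssim\eps.\label{PJ}
\end{equation}
Let $\cF_1$ be the contribution to $\cF$ of the rectangles with one vertex in $\cC$ and three regular vertices.

\begin{prop}\label{P3}
(i) If $\sigma\ge\eps\Lambda$, then $|\cF|\preceq D/(\eps\Lambda)$.

\noindent(ii) If $\sigma\le\eps\Lambda$, then $|\cF-\cF_1|\lesssim\sqrt D/L+D/(\eps\Lambda)$.
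\end{prop}

The main point is the following pointwise inequality. In this Section $i,j,k,l$ denote the four vertices of a rectangle, $\bar\imath$ is the vertex opposite to $i$, and $\hat n=\min(n,1)$.

\begin{lem}\label{Lpt}
On every rectangle, $|A-B|\,|\Delta\Psi|\lesssim\ell\big(\mathsf d/R_0+\sqrt{\mathsf d\,\mathcal M}\big)$, where
\begin{align*}
\mathcal M=\big(\min_i\hat n_i\big)\sum_{\text{edges }\{k,l\}}n_kn_l(a_i-a_j)^2&+\sum_{\text{diagonals }\{k,l\}}n_kn_l(a_i^2+a_j^2)\\
&+\sum_i\hat n_ia_i^2\,n_{\bar\imath}.
\end{align*}
\end{lem}
\begin{proof}
Since $|A-B|=\sqrt{m\,\mathsf d}$, it is enough to bound $|\Delta\Psi|$ by $C\ell|\Delta\Omega|/R_0$ plus terms $X$ such that $mX^2\lesssim\ell^2\mathcal M$. Let $j$ be a vertex where $\Omega$ is largest. If $|\Delta\Omega|\ge\frac12\min(1,\Omega_j)$, then $|\Delta\Psi|\lesssim\ell|\Delta\Omega|/R_0$. We suppose the contrary, so that $m$, $A$ and $B$ are comparable.

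1.- Suppose $\Omega_j\le1$. Then $m\lesssim n_1n_2n_3n_4$ and
$$\Delta\Psi=a_j\Delta\Omega+\sum_{i\ne j}\pm(a_i-a_j)\Omega_i.$$
Since $\Omega_i\le1/n_i$ and $n_j\le n_i$, we have $m\Omega_i^2\lesssim n_kn_l$. All the $\hat n$ are bounded below, and the result follows.

2.- Suppose $\Omega_j>1$. Let $k=\bar\jmath$, and let $\{i,l\}$ be the other diagonal, with $\Omega_i\ge\Omega_l$. Then $\Omega_i\ge1/4$, so $n_i,n_j\lesssim1$, and
\begin{equation}
m\lesssim n_jn_k(1+n_l),\qquad m\lesssim n_in_l(1+n_k).\label{mm}
\end{equation}
If $n_l\le1$, then $m\lesssim n_jn_k$. Each of the four terms of $\Delta\Psi$ is then of the required form, where for $\Psi_k$ we use $n_k\hat\Omega_k^2\lesssim\ell^2\hat n_k$. The case $n_k\le1$ is symmetric.

If $n_k,n_l>1$, we use that $\Psi_i$ and $\Psi_j$ appear in $\Delta\Psi$ with opposite signs, and that $|\hat\Omega_i-\hat\Omega_j|\le|\Delta\Omega|+\Omega_k+\Omega_l$. This gives
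$$
|\Delta\Psi|\le|a_j||\Delta\Omega|+2\ell|a_i-a_j|+(|a_j|+|a_k|)\Omega_k+(|a_j|+|a_l|)\Omega_l.
$$
By (\ref{mm}), $m\lesssim\hat n_jn_kn_l$, $m\Omega_k^2\lesssim n_in_l$ and $m\Omega_l^2\lesssim\hat n_jn_k$. These three bounds give the estimate of the three last terms.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Proposition \ref{P3}]
By Lemma \ref{Lpt}, the contribution to $\cF$ of any set $U$ of rectangles is
\begin{equation}
\preceq\frac D{R_0}+\sqrt D\Big(\int_Ub\,\mathcal M\,d\Gamma\Big)^{1/2}.\label{CS}
\end{equation}
Let $\omega_{kl}=(a_i-a_j)^2$ if $\{k,l\}$ is an edge and $\omega_{kl}=1+a_i^2+a_j^2$ if it is a diagonal. Let $\mathcal K$ be the integral of $\omega_{kl}$ when $p_k,p_l$ are fixed at a distance $r$. Then
\begin{equation}
\mathcal K\lesssim r/R_0^2,\qquad\mathcal K\preceq r+\min(1/r,1/R_0).\label{KK}
\end{equation}
The first bound is clear for a diagonal. For an edge it holds because $|p_i-p_j|=r$ and the integral of $|\nabla a|^2$ over any plane is $\lesssim R_0^{-2}$.

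For the second bound, the integral of $a^2$ over a sphere or a disc of radius $\lesssim r$ is $\lesssim\log(2+r/R_0)$. On the part $|p_i|>2r$ of a plane, $|a_i-a_j|\lesssim r|p_i|^{-2}$. This gives $\mathcal K\preceq r+1/r$, and for $r\le R_0$ we use the first bound.

If $\sigma\ge\Lambda^{-5}$, we only use $\int\mathcal M\,d\Gamma\lesssim R_0^{-2}\iint n(p)n(q)|p-q|\lesssim R_0^{-2}$. Since $\sqrt D\lesssim\Lambda^5D$, (\ref{CS}) gives (i).

Suppose from now on that $\sigma\le\Lambda^{-5}$. We have
$$n\lesssim\nu+w,\qquad\hat na^2\lesssim\nu+R_0^{-2}\big(\min(w,1)+\1_{B_\rho}\big).$$
By Proposition \ref{P2} (i), the last term contributes $\preceq\rho^2/R_0^2$ to $\int b\mathcal M$. The same is true for the terms $bw_kw_l\omega_{kl}$, by (\ref{bb}), (\ref{KK}) and Proposition \ref{P2} (iv). We are left with the terms
\begin{equation}
(\nu_k+w_k)\,\nu_l\,\omega_{kl},\label{left}
\end{equation}
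multiplied by $\min_i\hat n_i$ in the case of an edge. Since $\int\nu(p)|p-q|^{-1}dp\lesssim L$ for all $q$, their integrals are $\preceq1$. Then $|\cF|\preceq D/R_0+\sqrt D(1+\rho/R_0)$, and (i) follows.

\smallskip
Suppose now $\sigma\le\eps\Lambda$, so that $\rho/R_0\le\Lambda^{-2}$. Let $U$ be the set of rectangles that are not counted in $\cF_1$ and do not have four regular vertices. We claim that
\begin{equation}
\int_Ub\,\mathcal M\,d\Gamma\preceq\Lambda^{-1}.\label{bad}
\end{equation}
By Proposition \ref{P2} (i) we may replace $w_k$ by $(n\1_\cC)_k$ in (\ref{left}). In each term some vertex is then non regular, other than the vertex that carries the factor $n\1_\cC$. There are three cases.

1.- That vertex is not in $E$. Then it satisfies $|p|^2>\ell$ and $n\le1/\Lambda$. An edge term has the factor $\min\hat n_i\le1/\Lambda$. In a diagonal term, one of $p_k,p_l$ satisfies $|p|^2>\ell/2$, by conservation of energy. The corresponding factor $\nu$ gives the bound $\preceq e^{-\ell/2}=\Lambda^{-1}$.

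2.- It is in $E$ and carries a factor $\nu$. By (\ref{KK}) and Proposition \ref{P2} (iii), the integral is $\preceq R_0^{-1}\int_E(1+|p|)\nu\preceq\rho/R_0$.

3.- It is in $E$ and is one of the two other vertices, say $p_i$. We use $\omega_{kl}\lesssim R_0^{-2}$ and fix $p_k$ and $p_i$. The integral of $\nu_l$ over a plane or a sphere is $\lesssim L$. By Proposition \ref{P2} (iii) and $\cC\subset B_\rho$, the integral is
$$
\preceq R_0^{-2}\int(\nu+n\1_\cC)(q)\int_E\frac{dp}{|p-q|}\,dq\preceq\frac{\rho^2}{R_0^2}.
$$
This proves (\ref{bad}), and by (\ref{CS}) the contribution of $U$ is as stated in (ii).

\smallskip
Consider finally the rectangles with four regular vertices. There $m\lesssim m_0$, the common value of $A$ and $B$ for $n=n_0$, and $\Psi=\varphi\,(1+O(\Lambda^{-1}))$. Since $\Delta(e\cdot p)=0$ and $|\varphi-e\cdot p|\lesssim L^{-1}|p|^{7/8}$,
$$|\Delta\Psi|\lesssim L^{-1}\sum_i\big(|p_i|^{7/8}+|p_i|\big).$$
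Their contribution is then $\lesssim\sqrt D/L$, provided that $\int m_0(|p_1|^{7/4}+|p_1|^2)d\Gamma<\infty$. To check this, notice that $A=B$ implies
$$m_0\le n_0(p_1)(1+n_0(p_1))\,n_0(p_2)\,\big(1+n_0(p_3)+n_0(p_4)\big).$$
On functions of the energies $x_i=|p_i|^2$, the measure $d\Gamma$ is a constant times $\min_i\sqrt{x_i}\,dx_1dx_2dx_3$ on $\{x_3<x_1+x_2\}$ (cf. \cite{S}, Section 2). The finiteness follows from $\min_i\sqrt{x_i}\le(x_1x_2x_3)^{1/6}$ and the symmetry between $p_3$ and $p_4$.
\end{proof}

\section{The friction force $\cF_1$.}

\begin{prop}\label{P4}
If $\sigma\le\eps\Lambda$, then
\begin{align}
&\Big|\cF_1+\frac\gamma L\,e\cdot J\Big|\lesssim(\log L)^2\Big(\frac{\sqrt D}L+\frac\eps{L^2}\Big),\label{F1}\\
&|\cF_1|\le(1+o(1))\Big(\frac{\kappa\,n_cD}{2L}\Big)^{1/2}.\label{F2}
\end{align}
\end{prop}

We first fix $q\in\cC$ and write $s=s_q$, $y=y_q$. Let $\cT$ be the set of triads such that $q+k$, $q+k'$ and $q+k+k'$ are regular, and
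$$
\mu=n_0(k)\,n_0(k')\,(1+n_0(k+k')),\qquad\psi(k)=\psi_q(k)\1_{q+k\text{ regular}}.
$$
The form $\int\mu[\psi][\varphi]d\tau$ is that of the linearized three waves operator of \cite{EPV,E1}. The function $\psi$ equals $\Omega(n(q+k))-|k|^2$ on its support, which is contained in $\rho/2\le|k|\le\sqrt{2\ell}$. By Proposition \ref{P2} (ii), and by (\ref{ent1}) for $|k|\ge1$,
\begin{equation}
\|\psi\|_R\preceq yR\quad\hbox{for }R\le1,\qquad\int_{|k|\ge1}\psi^2e^{-|k|^2}dk\preceq y^2.\label{psi}
\end{equation}

\subsection{Reduction to the linearized operator.}
\begin{lem}\label{Lred}
Denote $r=\min(|k|,|k'|)$ and $R=|k+k'|$. Then,
\begin{align}
&\frac1{n(q)}\int_\cT b\,m\,\Delta\Omega\,\Delta\Psi\,d\tau=\int_\cT\mu\,\Delta\Omega\,[\varphi]\,d\tau+O(\Lambda^{-c}\sqrt{D_q}),\label{r1}\\
&\int_\cT\mu\,[\psi]^2d\tau\lesssim s^2,\qquad\int_{\cT^c\cap\{R\ge R_0\}}\mu\,|[\psi]|\,r\,d\tau\preceq\frac y\Lambda,\label{r2}\\
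&\int_\cT\mu\,\Delta\Omega\,[\varphi]\,d\tau=\int\mu\,[\psi][\varphi]\,d\tau+O(y\Lambda^{-c}).\label{r3}
\end{align}
\end{lem}
\begin{proof}
We use throughout that
\begin{equation}
\mu\lesssim(1+R)^6e^{-R^2}r^{-2}R^{-4},\qquad|[\varphi]|\lesssim r\,\1_{R\ge R_0}.\label{mu}
\end{equation}
At a regular point $q+k$ we have $\Omega=|k|^2(1+O(\Lambda^{-1}))$ and $|q|\le|k|/\Lambda$. Also $a(q)=0$ and $\Omega_1\le\sigma^2/\Lambda$. Then, on $\cT$,
\begin{equation}
\begin{aligned}
&b=1,&&m=n(q)\mu\,(1+O(\ell/\Lambda)),\\
&\Delta\Psi=[\varphi]+O(R/\Lambda),\qquad&&\Delta\Omega=[\psi]+\Omega_1.
\end{aligned}\label{onT}
\end{equation}
In particular $\int_\cT\mu(\Delta\Omega)^2d\tau\lesssim D_q$. Since $r\ge\rho/2$ on $\cT$, we have $\int_\cT\mu R^2d\tau\preceq1$ and $\int_\cT\mu\,\Omega_1^2d\tau\preceq\sigma^2\Lambda^{-8}$. This gives (\ref{r1}) and the first part of (\ref{r2}).

The second integral in (\ref{r2}) is at most $\sqrt{XY}$, where
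$$
X=\int\mu\,[\psi]^2\,\frac rR\,d\tau,\qquad Y=\int_{\cT^c\cap\{R\ge R_0\}}\mu\,rR\,d\tau.
$$
In $X$ we separate the three terms of $[\psi]$, and in each of them we integrate over the plane or the sphere on which the argument of $\psi$ is fixed. By (\ref{mu}) and (\ref{psi}),
$$X\preceq\int\psi^2|k|^{-5}e^{-|k|^2}dk\preceq y^2.$$
In $Y$, the region $R^2\ge\ell-1$ contributes $\preceq e^{-\ell}$. In the rest, one of the three points belongs to $E$, and $\mu rR\lesssim r^{-1}R^{-3}$. If it is the one closest to $q$, we obtain $CR_0^{-1}\int_E|p-q|^{-2}dp$. Otherwise we obtain $C\int_E|p-q|^{-3}\1_{|p-q|\ge R_0/2}\,dp$. By Proposition \ref{P2} (iii), $Y\preceq e^{-\ell}+\rho/R_0\lesssim\Lambda^{-2}$. This proves (\ref{r2}), and (\ref{r3}) follows.
\end{proof}

\subsection{The drift $v$.}
Only the spherical harmonics of degree one of $\psi$ contribute to $\int\mu[\psi][\varphi]d\tau$. We write that component as $-2k\cdot\mathbf v(|k|^2)$ and denote $v=e\cdot\mathbf v$. With $x=|k|^2$ and $z=|k+k'|^2$,
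\begin{equation}
\mathbb E\big((e\cdot k)[\psi]\big)=-\frac{2x}3\big(v(z)-v(x)\big).\label{Ev}
\end{equation}
We have $[\varphi]=e\cdot k\,(\chi(z)-\chi(x))+e\cdot k'(\chi(z)-\chi(x'))$. By (\ref{tau}) and the symmetry in $k,k'$,
\begin{align}
&\int\mu\,[\psi][\varphi]\,d\tau=-\frac{4\pi^2}3I(v),\label{Iv}\\
&I(v)=\iint_{0<x<z}j(x,z)\big(v(z)-v(x)\big)\big(\chi(z)-\chi(x)\big)dx\,dz,\\
&j(x,z)=x\mu=\frac{x\,e^z}{(e^x-1)(e^{z-x}-1)(e^z-1)}\ge e^{-z}.
\end{align}

\begin{lem}\label{Lker}
We have $I(v)=\int_0^\infty v\,(g_{out}-g_{in})\,dx$, where $g_{out}$ and $g_{in}$ do not depend on $v$ and
\begin{align*}
&|g_{out}(x)|\lesssim\frac{x^{-1/4}e^{-x}}{L},\qquad|g_{in}(x)|\lesssim\frac{\1_{x\le1}}{Lx}\min\Big(\frac x{x_0},\frac{x_0}x\Big)^{3/4},\\
&\int_0^\infty g_{out}\,dx=\frac{\zeta(3)}L+O\Big(\frac{(\log L)^2}{L^2}\Big).
\end{align*}
\end{lem}
\begin{proof}
Extend $j$ by symmetry. Then $I(v)=\int v\tilde g\,dx$, where
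$$\tilde g(x)=\int_0^\infty j(x,z)(\chi(x)-\chi(z))dz,\qquad\int_0^\infty\tilde g\,dx=0.$$
For $x\ge1$ only $z<1$ contributes, and $|\tilde g(x)|\lesssim e^{-x}/L$. With $\xi=|\log(z/x)|$ we have
$$
xz\,j(x,z)=\frac{1+O(\min(1,x+z))}{e^{\xi}-1},\qquad|\chi(x)-\chi(z)|\le\frac\xi{L_0}.
$$
It follows, for $x\le1$,
\begin{align*}
&x\,\tilde g(x)=\frac{G(\log x)-G(\log(x/x_0))}{L_0}+O\Big(\frac{x^{3/4}}L\Big),\\
&G(u)=\int_0^\infty\frac{(\xi-|u|)_+}{e^\xi-1}\,d\xi\lesssim e^{-3|u|/4}.
\end{align*}
Define $g_{in}=\1_{x\le1}G(\log(x/x_0))/(xL_0)$ and $g_{out}=\tilde g+g_{in}$. These two functions have the same integral, and
$$\int_\RR G(u)\,du=\int_0^\infty\frac{\xi^2\,d\xi}{e^\xi-1}=2\zeta(3).\qedhere$$
\end{proof}

\begin{lem}\label{Lv}
Let $W(x)=x^{-1/2}(1+x)^2e^{-x}$ and $V=e\cdot(u_n-q)$. Then
$$\int_0^\infty W\,|v-V|\,dx\lesssim s\log L+y\Lambda^{-c}.$$
\end{lem}
\begin{proof}
We first prove the estimate with $\bar v=\int_1^2v\,dx$ in place of $V$. By (\ref{psi}), the regions $x<1/\Lambda$ and $x>2\ell$ contribute $O(y\Lambda^{-c})$. Let $\widetilde W=W\1_{[1/\Lambda,2\ell]}$. We compare the values of $v$ on $[3,2\ell]$ directly with those on $[1,2]$, and the values on $[1/\Lambda,3]$ through those on $[4,5]$. This gives
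\begin{align*}
&\int\widetilde W|v-\bar v|\,dx\lesssim\iint\alpha(x,z)|v(z)-v(x)|\,dx\,dz,\\
&\alpha(x,z)=\1_{[1,2]}(x)\,\1_{z\ge3}\,\widetilde W(z)+\1_{x\le3}\,\widetilde W(x)\,\1_{[4,5]}(z).
\end{align*}
By (\ref{Ev}), the right hand side is $\lesssim\int\mu|[\psi]|\Phi\,d\tau$, with $\Phi=\alpha\sqrt x/j$. Since $j\ge e^{-z}$, and $x\le3$, $z-x\ge1$ on the support of $\alpha$,
$$
\Phi\preceq\Lambda^{1/2}r\,\1_{R\ge1},\qquad\int\mu\Phi^2d\tau=\pi^2\iint\frac{\alpha^2}j\lesssim\log\Lambda=(\log L)^2.
$$
The estimate for $\bar v$ follows from (\ref{r2}).

It remains to compare $\bar v$ with $V$. Let $U$ be the set of regular points with $|p|\ge1/\Lambda$. By (\ref{ent2}), (\ref{ent3}) and Proposition \ref{P2} (iii),
$$e\cdot J=\int_Ue\cdot p\,(n-n_0)\,dp+O(\eps\Lambda^{-c}).$$
On $U$,
$$
n-n_0=-n_0(1+n_0)\big(\psi(p-q)-2p\cdot q+|q|^2\big)\big(1+O(\ell/\Lambda)\big).
$$
By (\ref{psi}) and $|q|\le\eps\Lambda^2$, we may drop the last factor and $|q|^2$, shift the weight by $q$, and extend the integrals to $\RR^3$, with an error $O(y\Lambda^{-c})$. Since $\frac23\int|p|^2n_0(1+n_0)dp=N_0$, we obtain
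$$
e\cdot J=\int_0^\infty W_0\,v\,dx+N_0\,e\cdot q+O(y\Lambda^{-c}),\qquad W_0(x)=\frac{4\pi}3\,\frac{x^{3/2}e^x}{(e^x-1)^2}.
$$
Since $W_0\lesssim W$ and $\int W_0\,dx=N_0$, it follows that $|\bar v-V|\lesssim s\log L+y\Lambda^{-c}$.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Proposition \ref{P4}]
By Proposition \ref{P2} (ii) and $\log(R_0/s)\lesssim(\log L)^2$, a sum over the dyadic radii $R\le1$ gives
$$
\int|v\,g_{in}|\,dx\lesssim\frac1L\sum_R\min\Big(\frac R{R_0},\frac{R_0}R\Big)^{3/2}\frac{\|\psi\|_R}R\lesssim\frac{s(\log L)^2+yR_0}L.
$$
By Lemmas \ref{Lker} and \ref{Lv}, and since $|V|\lesssim y$,
$$
I(v)=\frac{\zeta(3)}L\,V+O\Big((\log L)^2\Big(\frac sL+\frac y{L^2}\Big)\Big).
$$
The vertex in $\cC$ may be any of the four, and this cancels the factor $1/4$ in $\cF$. By (\ref{r1}), (\ref{r3}) and (\ref{Iv}),
$$
\cF_1=\int_\cC n(q)\Big(-\frac\kappa L\,e\cdot(u_n-q)+O\Big((\log L)^2\Big(\frac{s_q}L+\frac{y_q}{L^2}\Big)\Big)\Big)dq.
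$$
By Proposition \ref{P2} (i), $\int_\cC ns_q\lesssim\sqrt D+\sigma\Lambda^{-1/2}$, $\int_\cC ny_q\lesssim\sigma$, and
$$
\int_\cC n(q)(u_n-q)\,dq=\Big(\frac{n_c}{N_0}+1\Big)J+O(\sigma\Lambda^{-1/2}).
$$
This proves (\ref{F1}).

For (\ref{F2}), the computation of (\ref{Iv}) with $\varphi$ in place of $\psi$ and Lemma \ref{Lker} give
$$
\int\mu\,[\varphi]^2d\tau=\frac{2\pi^2}3I(\chi)=(1+o(1))\frac\kappa{2L}.
$$
Each rectangle counted in $\cF_1$ has exactly one vertex in $\cC$. Then, by (\ref{onT}),
$$\int_\cC n(q)\int_\cT\mu(\Delta\Omega)^2d\tau\,dq\le(1+o(1))D,$$
and (\ref{F2}) follows from (\ref{r1}) and the Cauchy--Schwarz inequality.
\end{proof}

\section{The functions $u_n(t)$ and $u_c(t)$.}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{main}]
By (\ref{Hth}), $n(t)$ satisfies (\ref{hyp}) for all $t$, and $\int_0^TD\,dt\le\eps^2$. We apply Propositions \ref{P3} and \ref{P4} at almost every time. When $\sigma\ge\eps\Lambda$ we also use $|J|\lesssim\eps\lesssim D/(\eps\Lambda^2)$. Together with (\ref{PJ}), this gives in all the cases
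$$
\Big|\frac{dP}{dt}+\frac\gamma LP\Big|\lesssim(\log L)^2\Big(\frac{\sqrt D}L+\frac\eps{L^2}\Big)+\frac D{\eps\sqrt\Lambda}.
$$
Since $\int_0^te^{-\gamma(t-t')/L}\sqrt{D(t')}\,dt'\lesssim\eps\sqrt L$, Duhamel's formula yields
$$
\big|P(t)-e^{-\gamma t/L}P(0)\big|\lesssim\eps\,\frac{(\log L)^2}{\sqrt L},\qquad\forall t\in[0,T).
$$
The unit vector $e$ is arbitrary, and (\ref{law}) follows from (\ref{PJ}).
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Corollary \ref{prof}]
Let $u(p)=u_c$ on $B_{\sqrt\eps}$ and $u(p)=u_n$ outside. By definition of the relative entropy,
$$
H(n)=H(n|n_*)+H(n_*)+\int(2p\cdot u-|u|^2)(n-n_*)\,dp.
$$
For a constant vector $u$ we have $H(n_0(\cdot-u))=N_0|u|^2$. If $|u|\lesssim\eps$, the ball $B_{\sqrt\eps}$ contributes $O(\eps^{5/2})$ to that integral. Then $H(n_*)=N_0|u_n|^2+o(\eps^2)$.

By (\ref{ent3}), $n-n_*$ has mass $n_c+o(1)$ and momentum $n_cu_c+o(\eps)$ in $B_{\sqrt\eps}$. Outside, it has mass $o(1)$ and momentum $o(\eps)$. Therefore,
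\begin{equation}
H(n)=H(n|n_*)+\frac N{N_0n_c}|J|^2+o(\eps^2).\label{split}
\end{equation}
On the other hand, (\ref{F1}) and (\ref{F2}), with $e$ parallel to $J$, give
$$
D\ge\frac{2\gamma}L\,\frac N{N_0n_c}|J|^2-o(\eps^2/L).
$$
This inequality is trivial when $\sigma\ge\eps\Lambda$. By (\ref{law}), for every fixed $S$ and all $t\le SL$,
$$
\int_0^tD\,dt'\ge\frac N{N_0n_c}\big(|J(0)|^2-|J(t)|^2\big)-o(\eps^2).
$$
Since $D\ge0$, the same holds for $t>SL$ with an additional error $Ce^{-2\gamma S}\eps^2$. As $S$ is arbitrary, it holds uniformly in $t$. Then (\ref{mod}) follows from (\ref{Hth}) and (\ref{split}), and (\ref{Hlaw}) from (\ref{law}), (\ref{mod}) and (\ref{split}). Finally, (\ref{width}) follows from (\ref{mod}) and from (\ref{ent2}), translated by $u_c$ and integrated over $B_{\eps^{3/4}}$.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Corollary \ref{limit}]
By (\ref{ent2}), $\int(1+|p|^2)n^K(t)\,dp$ is bounded uniformly in $t$ and $K$. A subsequence then converges in the weak$^*$ topology of $L^\infty((0,\infty);\mathcal M(\RR^3))$, where $\mathcal M(\RR^3)$ is the space of finite measures. The mass, the momentum and $J$ converge weakly$^*$ in $L^\infty(0,\infty)$, the initial values of $J$ converge, and (\ref{law}) passes to the limit.
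\end{proof}

\section{Appendix}

\subsection{The equation $(\ref{BN})_K$.}
\begin{prop}\label{exist}
Suppose that $1\le K<\infty$ and that $n_{in}$ is bounded, continuous and positive, with finite mass and $H(n_{in})<\infty$. Then $(\ref{BN})_K$ has a unique global solution with initial datum $n_{in}$ that is bounded on bounded intervals of time.
\end{prop}
\begin{proof}
Outside $B_K$ the function $n$ does not change. On the non negative functions of $L^\infty(B_K)$ the collision operator is locally Lipschitz, because the rectangles in $B_K$ with a given vertex have uniformly bounded measure. The difference $A-B$ is a sum of products of two or three distinct $n_i$, and so $b|A-B|\le CK^2\max_in_i$. Its negative terms contain the factor $n_1$.

The solution given by the Cauchy--Lipschitz theorem is then global, and bounded above and away from zero on $[0,T]\times B_K$ for every $T$. Since $b$ is symmetric in the four vertices, the conservation laws and (\ref{Hth}), with equality, follow by the usual symmetrization.
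\end{proof}

\subsection{Almost invariants of the three waves collisions.}
The next Lemma is a local $L^2$ form of the stability of orthogonally additive functions (cf. \cite{GS} for the uniform norm).

\begin{lem}\label{Lrig}
For every bounded measurable $\psi$ there exist $c\in\RR$ and $v\in\RR^3$ such that
$$
\int_{S_1}\big(\psi-c|k|^2-v\cdot k\big)^2dk\le C\int_{1\le|k|^2,|k'|^2\le5}[\psi]^2d\tau.
$$
\end{lem}
\begin{proof}
Let $\psi_l$ be the component of $\psi$ on the spherical harmonics of degree $l$, and $P_l$ the Legendre polynomial. For two unit vectors at a fixed angle $\vartheta$, rotated at random, the Funk--Hecke formula gives $\mathbb E(Y(\omega)Y'(\omega'))=P_l(\cos\vartheta)\,\mathbb E(Y(\omega)Y'(\omega))$ when $Y$ has degree $l$. The $[\psi_l]$ are then orthogonal, and each degree may be treated separately. Denote by $\delta_l^2$ the integral of $[\psi_l]^2$.

1.- Let $l=0$. Write $\psi_0=f(x)$ and $\beta(x,x')=f(x+x')-f(x)-f(x')$. Choose $\lambda\in[1,2]$ such that $\int_1^5\beta(x,\lambda)^2dx\lesssim\delta_0^2$, and define for $0\le x\le4$,
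$$F(x)=\frac1\lambda\int_1^{1+\lambda}\big(f(x+x')-f(x')\big)dx'.$$
Then $F(0)=0$ and $\lambda F'(x)=f(\lambda)+\beta(x+1,\lambda)$, so that $|F(x)-xf(\lambda)/\lambda|\lesssim\delta_0$. On $[1,4]$, the function $F-f$ is an average of $\beta$, and its $L^2$ norm is $\lesssim\delta_0$.

2.- Let $l=1$ and write $\psi_1=k\cdot v(x)$. Then $\mathbb E[\psi_1]^2\ge\frac x3|v(x+x')-v(x)|^2$. There exists then $z\in[5,6]$ such that $\int_1^4|v(x)-v(z)|^2dx\lesssim\delta_1^2$.

3.- Let $l\ge2$. For fixed $x,x'$, $\mathbb E[\psi_l]^2$ is a quadratic form in the restrictions of $\psi_l$ to three spheres. Up to signs, its matrix has diagonal entries equal to one and off diagonal entries $P_l(0)$, $P_l(\cos\vartheta)$, $P_l(\sin\vartheta)$, where $\tan^2\vartheta=x'/x$. It is non negative, and for $x=x'$ its determinant is
$$
\big(1-P_l(0)\big)\big(1+P_l(0)-2P_l(1/\sqrt2)^2\big).
$$
This equals $9/16$ for $l=2$. For $l\ge3$ it is positive too, because $-5/16\le P_l(0)\le3/8$ and, by Bernstein's inequality, $P_l(\cos\vartheta)^2\le2/(\pi l\sin\vartheta)$.

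The last inequality also shows that the matrix tends to the identity as $l\to\infty$, uniformly for $\vartheta$ near $\pi/4$. It is then positive definite uniformly for $l\ge2$, $x\in[1,4]$ and $x\le x'\le x+c_0$, with $c_0>0$ small. Integration over that set gives $\int_{S_1}\psi_l^2\lesssim\delta_l^2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} T. Allemand, Derivation of a two-fluids model for a Bose gas from a quantum kinetic system, arXiv:0812.1721.
\bibitem{BL} J. Bandyopadhyay, J. Lukkarinen, Smoothing properties of a linearization of the three-wave collision operator in the bosonic Boltzmann--Nordheim equation, arXiv:2301.03633.
\bibitem{BGL} C. Bardos, F. Golse, C. D. Levermore, Fluid dynamic limits of kinetic equations II, Comm. Pure Appl. Math. 46 (1993).
\bibitem{BE} M. Briant, A. Einav, On the Cauchy problem for the homogeneous Boltzmann--Nordheim equation for bosons: local existence, uniqueness and creation of moments, arXiv:1310.7220.
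\bibitem{CL} S. Cai, X. Lu, The spatially homogeneous Boltzmann equation for Bose--Einstein particles: rate of strong convergence to equilibrium, arXiv:1808.04038.
\bibitem{CE} E. Cort\'es, M. Escobedo, On a system of equations for the normal fluid-condensate interaction in a Bose gas, J. Funct. Anal. 278 (2020).
\bibitem{Eck} U. Eckern, Relaxation processes in a condensed Bose gas, J. Low Temp. Phys. 54 (1984).
\bibitem{E1} M. Escobedo, On the linearized system of equations for the condensate-normal fluid interaction near the critical temperature, arXiv preprint, January 2022.
\bibitem{E2} M. Escobedo, Local classical solutions of a three excitations kinetic system for a homogeneous condensed gas of bosons, arXiv:2208.05790.
\bibitem{E3} M. Escobedo, Local classical solutions of a kinetic equation for three waves interactions in presence of a Dirac measure at the origin, arXiv:2505.00267.
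\bibitem{EM} M. Escobedo, A. Menegaki, Global well-posedness near Rayleigh--Jeans equilibria for the cubic NLS wave kinetic equation, arXiv:2608.19483.
\bibitem{EPV} M. Escobedo, F. Pezzotti, M. Valle, Analytical approach to relaxation dynamics of condensed Bose gases, arXiv:1008.0714.
\bibitem{EV} M. Escobedo, J. J. L. Vel\'azquez, Finite time blow-up and condensation for the bosonic Nordheim equation, Invent. Math. 200 (2015).
\bibitem{GS} R. Ger, J. Sikorska, Stability of the orthogonal additivity, Bull. Polish Acad. Sci. Math. 43 (1995).
\bibitem{GSR} F. Golse, L. Saint-Raymond, The Navier--Stokes limit of the Boltzmann equation for bounded collision kernels, Invent. Math. 155 (2004).
\bibitem{KD} T. R. Kirkpatrick, J. R. Dorfman, Transport in a dilute but condensed nonideal Bose gas: kinetic equations, J. Low Temp. Phys. 58 (1985).
\bibitem{LiLu} W. Li, X. Lu, Global existence of solutions of the Boltzmann equation for Bose--Einstein particles with anisotropic initial data, arXiv:1706.06235.
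\bibitem{Lu1} X. Lu, On isotropic distributional solutions to the Boltzmann equation for Bose--Einstein particles, J. Stat. Phys. 116 (2004).
\bibitem{Lu2} X. Lu, The Boltzmann equation for Bose--Einstein particles: velocity concentration and convergence to equilibrium, J. Stat. Phys. 119 (2005).
\bibitem{LL} S. Luo, J.-G. Liu, Bose--Einstein condensation without an initial low-energy concentration assumption, arXiv:2609.01436.
\bibitem{SS} E. Sandier, S. Serfaty, Gamma-convergence of gradient flows with applications to Ginzburg--Landau, Comm. Pure Appl. Math. 57 (2004).
\bibitem{S} H. Spohn, Kinetics of the Bose--Einstein condensation, Physica D 239 (2010), arXiv:0809.4551.
\end{thebibliography}

\end{document}
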